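# A Constant Number of Strong-Diameter Hierarchies for Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of covering a weighted $K_r$-minor-free graph with few hierarchies of connected clusters, where distances are measured inside the clusters. We show that $(r/\epsilon)^{O(r)}$ hierarchies suffice, regardless of the number of nodes $n$ and the aspect ratio. Every connected set of diameter $\Delta$ lies in a cluster of radius at most $(1+\epsilon)\Delta$ whose center is within $\epsilon\Delta$ of the set. This gives the first strong HST covers of constant size for these graphs. Their stretch is $2+\epsilon$, and the constant $2$ is optimal. Earlier covers had size at least logarithmic in $n$. We also obtain $r^{O(r)}$ spanning trees such that every pair at distance $d$ has stretch $r^{O(r)}2^{O(\sqrt{\log d})}$ in one of them, when all weights are at least $1$. For fixed $r$ and $\epsilon$, the hierarchies can be computed in $\tilde O(\mathsf{HD})$ rounds in CONGEST, where $\mathsf{HD}$ is the hop diameter. Finally, we show that cluster aggregation, the existing tool for building such hierarchies, requires distortion $\Omega(\log n)$ already on outerplanar graphs.

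## 1 Introduction

Many compact routing schemes follow the same plan. For each distance scale, they cover the network with clusters and build a tree in each cluster. A packet then travels in a tree that contains both its sender and its receiver. Since packets use real edges, a cluster must have small *strong* diameter: its nodes must be joined by short paths inside it.

Dou, Götte, Hillebrandt, Scheideler and Werthmann [DGH+23] carry out this plan for planar networks in nearly optimal distributed time. Their scales are unrelated to each other, and each scale is repeated $O(\log n)$ times. A much simpler structure would be a constant number of *hierarchies*, each consisting of nested clusters at all scales. Such a family is also a necessary step toward a cover by few spanning trees, because cutting a spanning tree at suitable depths produces nested clusters of small strong diameter.

If distances may be measured outside the clusters (*weak* diameter), the problem is well understood. Minor-free graphs have a constant number of weak hierarchies [LS05, BFN22], and three are enough [LPTT26]. They also have non-spanning tree covers of constant size and stretch $1+\epsilon$ [CCL+23, CCL+24].

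Much less is known for strong diameter. Chang, Conroy, Le, Solomon and Than [CCLST25] construct a constant number of strong hierarchies, and from them spanning trees, for doubling graphs. For minor-free graphs, the known bounds depend on $n$. Gupta, Kumar and Rastogi [GKR04] cover planar graphs with $O(\log n)$ spanning trees of stretch $3$. The current bounds for $K_r$-minor-free graphs are due to Elkin and Shabat [ES25, ES26]. For fixed $r$ and $\epsilon$, they obtain $O(\log n)$ spanning trees of constant stretch, and strong HST covers of stretch $2+\epsilon$ and size $O(\log^2 n)$.

The difficulty lies in nesting the scales. Weak clusters of one scale can be kept far apart, so each can absorb the smaller clusters it touches. Strong clusters may have to be adjacent. A small cluster then touches two large ones, and giving it to one destroys short paths in the other. The existing remedy is *cluster aggregation*, which has distortion $O(\log n)$ in general and constant distortion in doubling graphs [BCF+23]. Consecutive levels must be further apart than this distortion, which costs either stretch or additional hierarchies. We therefore ask: *Can every minor-free graph be covered by a constant number of strong-diameter hierarchies?*

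We answer this question positively, with optimal stretch and a fast distributed construction. We also show that cluster aggregation cannot give this result.

### 1.1 Model(s)

Throughout, $G=(V,E,w)$ is a connected undirected graph with $n$ nodes and no $K_r$ minor, where $r\ge 3$. All weights are at least $1$, and $0<\epsilon\le 1$. For $U\subseteq V$, we write $d_U$ for the distance in $G[U]$, and $d:=d_V$. Further,
$$\operatorname{diam}(U):=\max_{u,v\in U}d_U(u,v),\qquad N_U(X,\rho):=\{v\in U: d_U(v,X)\le\rho\}.$$
Thus, diameters are always strong. A *cluster of radius $R$* is a set $C$ with a center $c\in C$ such that $d_C(c,v)\le R$ for all $v\in C$. Two disjoint sets are *adjacent* if an edge joins them.

**The CONGEST model.** In each synchronous round, a node may send $O(\log n)$ bits over each incident edge. We denote the hop diameter of $G$ by $\mathsf{HD}$.

**The PRAM model.** Processors share a memory, and we measure depth and total work.

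Only the running times in these two models assume polynomially bounded integer weights. The structural results hold for all weights.

## 2 Our Contribution & Structure of this Paper

Our central object is the following.

**Definition 1 (Hierarchy).** A hierarchy with radii $R_0<\dots<R_h$ is a sequence $\mathcal K_0,\dots,\mathcal K_h$, where $\mathcal K_j$ is a family of pairwise disjoint clusters of radius $R_j$. For $i<j$, each cluster of $\mathcal K_i$ is contained in or disjoint from each cluster of $\mathcal K_j$.

A level need not cover $V$. The maximal clusters of level at most $j$, together with the remaining single nodes, form a partition of $V$, and these partitions are nested. Our main result reads as follows.

**Theorem 2.** *Every $K_r$-minor-free graph has $(r/\epsilon)^{O(r)}$ hierarchies with the following property. For every connected set $Q$ with at least two nodes, one of the hierarchies has a cluster $C\supseteq Q$, with center $c$ and level $j$, such that*
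$$R_j\le(1+\epsilon)\operatorname{diam}(Q)\qquad\text{and}\qquad d_C(c,Q)\le\epsilon\operatorname{diam}(Q).$$
*For fixed $r$ and $\epsilon$, a constant number of such hierarchies can be computed w.h.p. in $\tilde O(\mathsf{HD})$ rounds in CONGEST, and with $\tilde O(1)$ depth and $\tilde O(n)$ work in the PRAM.*

A *strong HST* is a nested system of clusters, each labeled with an upper bound on its strong diameter, where labels grow toward the root. The distance of two nodes is the label of the smallest cluster that contains both.

**Corollary 3.** *Every $K_r$-minor-free graph has $(r/\epsilon)^{O(r)}$ strong HSTs such that:*

1. *Every pair $u\ne v$ lies in a cluster $C$ of label at most $(2+\epsilon)d(u,v)$ whose center $c$ satisfies $d_C(u,c)+d_C(c,v)\le(1+\epsilon)d(u,v)$.*
2. *Every ball of radius $\rho>0$ lies in a cluster of label at most $(4+\epsilon)\rho$.*

Both items match the stretch in [ES26] and remove the factor $\log^2 n$ from the size. The second is their *almost-Ramsey* property. The constant $2$ cannot be improved. In an unweighted star, a cluster of diameter below $2$ contains at most one leaf, so stretch below $2$ requires $n-1$ HSTs.

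The hierarchies also lead to a constant number of spanning trees whose stretch does not depend on $n$.

**Theorem 4.** *Every $K_r$-minor-free graph has $r^{O(r)}$ spanning trees such that, for every pair $u\neq v$, one of the trees satisfies*
$$d_T(u,v)\le r^{O(r)}\cdot 2^{O(\sqrt{\log d(u,v)})}\cdot d(u,v).$$

We are not aware of an earlier $n$-independent bound for a constant number of spanning trees in minor-free graphs. The theorem falls short of the ideal statement, which would have constant stretch. We do not prove that statement.

Our last result explains why a new technique is needed.

**Theorem 5.** *There are $n$-node outerplanar instances of cluster aggregation on which every solution has distortion $\Omega(\log n)$.*

This matches the upper bound of Busch et al. [BCF+23] for general graphs.

The idea behind Theorem 2 is to protect small clusters before they are built. In Section 4, we surround their future locations with $r$ nested *shields*. A ball can be enlarged slightly so that it leaves the next layer of shields intact, so each cut uses up one layer. In Section 5, we cover the graph at one scale with fewer than $r$ successive rounds of cuts. The innermost shields therefore survive. In Section 6, we place the clusters of each level inside these innermost shields. Section 7 proves Theorem 4, Section 8 gives the implementation, and Appendix A proves Theorem 5.

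## 3 Useful Tools & Techniques

We use three tools from earlier work. The structural results can be read with exact distances and do not need the algorithmic statements.

**Distance Estimates:** Let $U$ be connected, let $\emptyset\ne X\subseteq U$, and let $\alpha\ge1$. An *$\alpha$-estimate from $X$ in $U$* is a function $\psi:U\to\mathbb R_{\ge0}$ such that:

- $\psi=0$ on $X$;
- $|\psi(u)-\psi(v)|\le\alpha\, w(u,v)$ for every edge of $G[U]$;
- every $v\notin X$ has a neighbor $u\in U$, its *parent*, with $\psi(v)=\psi(u)+w(u,v)$.

Following parents from $v$ gives a path to $X$ of length $\psi(v)$. Hence $d_U(v,X)\le\psi(v)\le\alpha\, d_U(v,X)$. Exact distances are an $\alpha$-estimate for every $\alpha$.

Rozhoň et al. [RHM+23] call such estimates smooth and tree-like, and reduce them to polylogarithmically many approximate shortest path computations. Together with [RGH+22] and [GH21], this gives the following.

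**Lemma 6 ([RHM+23, RGH+22, GH21]).** *Fix $r$ and $\alpha>1$. In a $K_r$-minor-free graph, an $\alpha$-estimate can be computed w.h.p. in $\tilde O(\mathsf{HD})$ rounds in CONGEST, and with $\tilde O(1)$ depth and $\tilde O(n)$ work in the PRAM.*

As in [DGH+23], disjoint sets $U$ are handled simultaneously by adding one virtual source and giving all edges outside the sets a very large weight.

**Minor Aggregation:** In a *part-wise aggregation*, each set in a family of disjoint connected sets learns the minimum or the sum of its nodes' values.

**Lemma 7 ([GH21, GZ22, RGH+22]).** *For fixed $r$, the bounds of Lemma 6 also hold for part-wise aggregation, for connected components, and for sums over ancestors or descendants in a rooted forest.*

**Padded Covers:** A *$(k_0,\beta)$-cover at radius $\rho$* consists of families $\mathcal P_1(\rho),\dots,\mathcal P_{k_0}(\rho)$. Each family consists of pairwise disjoint sets of diameter at most $\beta\rho$, where $\beta\ge 1$. Every ball $N_V(v,\rho)$ lies in a member of some family.

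**Lemma 8 (Filtser [Fil24]).** *Every $K_r$-minor-free graph has an $(O(r^2),O(r))$-cover at every radius.*

We use Lemma 8 only to improve the dependence on $r$. Section 5 gives a self-contained substitute.

## 4 Shields (on General Graphs)

This section introduces our main primitive. It does not use the excluded minor.

**Definition 9 (Shield System).** A shield system with *slack* $\eta$ consists of families $\mathcal F_{i,t}$ of node sets, called *shields*, and numbers $D_{i,t}$. Here $i\in\{0,\dots,j-1\}$ is the *level* and $t\in\{0,\dots,r-1\}$ is the *generation*. We require:

- **(S1)** The members of $\mathcal F_{i,t}$ are pairwise disjoint and have diameter at most $D_{i,t}$.
- **(S2)** For $t\le r-2$, every $F'\in\mathcal F_{i,t+1}$ lies in some $F\in\mathcal F_{i,t}$ with $d(F',V\setminus F)>\sum_{l<i}D_{l,t}$.
- **(S3)** $\sum_{i<j}D_{i,t}\le\eta$ for every $t$.

The empty system, with $j=0$, is allowed. Shields of different levels may overlap arbitrarily.

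A set is *$t$-safe* if every shield of generation $t$ is contained in it or disjoint from it. Differences of $t$-safe sets are $t$-safe. Since shields are connected, the components of a $t$-safe set are $t$-safe. By (S2), a $t$-safe set is also $(t+1)$-safe.

To make a set $X$ safe, we let it absorb shields from the highest level down. Put $X_j:=X$, and for $i=j-1,\dots,0$ let
$$X_i:=X_{i+1}\cup\bigcup\{F\in\mathcal F_{i,t}:F\cap X_{i+1}\ne\emptyset\}.$$
The *closure* of $X$ is $\operatorname{cl}_t(X):=X_0$. It is monotone in $X$.

**Lemma 10 (Closure).** *Let $t\le r-2$.*

1. *The set $\operatorname{cl}_t(X)$ is $(t+1)$-safe.*
2. *Each node of $\operatorname{cl}_t(X)$ has a path to $X$ of length at most $\eta$ inside $\operatorname{cl}_t(X)$.*
3. *If $X\subseteq U$ and $U$ is $t$-safe, then $\operatorname{cl}_t(X)\subseteq U$.*

*Proof.* By (S1), each node of $X_i$ has a path to $X_{i+1}$ of length at most $D_{i,t}$ inside $X_i$. Together with (S3), this proves the second claim. The third follows by induction, because a shield that meets $U$ lies in $U$.

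For the first claim, take $F'\in\mathcal F_{i,t+1}$ and let $F\supseteq F'$ be as in (S2). If $F$ meets $X_{i+1}$, then $F'\subseteq X_i\subseteq X_0$. Otherwise $F$ is also disjoint from $X_i$, since the shields of $\mathcal F_{i,t}$ are disjoint. Every node of $X_0$ is within distance $\sum_{l<i}D_{l,t}$ of $X_i\subseteq V\setminus F$. By (S2), it does not belong to $F'$. ∎

The closure may cut shields of generation $t$, because small shields can stick into large ones. This is why each cut consumes a generation. However, one generation pays for all levels at once.

## 5 Covers that Respect Shields

We now cover a single scale without cutting the innermost shields. The procedure combines the repeated chopping of Klein, Plotkin and Rao [KPR93, FT03] with the shortest path skeletons of Abraham et al. [AGG+14]. Without shields, it is a variant of known strong covers [AGMW10, Fil24]. What we need from it is its small depth.

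**Lemma 11 (Shielded Cover).** *Let $L>0$ and $J:=\lceil 50r/\epsilon\rceil+1$. Fix a shield system with slack $\epsilon L/(10r)$. There are at most $J^r$ families with the following properties.*

1. *Each family consists of pairwise disjoint, $(r-1)$-safe clusters of radius $(1+\epsilon)L$.*
2. *Every connected set $Q$ with $\operatorname{diam}(Q)\le L$ lies in a cluster $C$ of some family, and its center $c$ satisfies $d_C(c,Q)\le\epsilon L$.*

We use the parameters
$$\gamma:=\frac{\epsilon L}{5r},\qquad \alpha:=1+\frac{\gamma}{4L}.$$
All estimates in this section are $\alpha$-estimates. The slack is $\gamma/2$, and we have
$$\alpha\le2,\qquad (J-1)\gamma\ge10L,\qquad \alpha x\le x+\gamma\quad\text{for }0\le x\le4L.\tag{1}$$

### 5.1 The Construction

A *region of stage $t$* is a connected $t$-safe set $U$ together with $t$ connected sets $A_1,\dots,A_t$, its *walls*. The sets $U,A_1,\dots,A_t$ must be pairwise disjoint and pairwise adjacent. They form a $K_{t+1}$ minor, so
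$$t\le r-2.\tag{2}$$
The only region of stage $0$ is $V$. We process a region $U$ of stage $t$ in four steps.

**Step 1: Create the Skeleton.** Pick $z\in U$ and an estimate $\chi$ from $z$ in $U$. For each wall $A_i$, pick a node of $U$ with a neighbor in $A_i$, and let $P_i$ be its parent path to $z$. If $t=0$, let $P_1:=\{z\}$. The *skeleton* $\Sigma$ is the union of these paths. Let $\psi$ be an estimate from $\Sigma$ in $U$.

**Step 2: Create Hubs.** Group the nodes of each $P_i$ by the *index* $\lfloor\chi/\gamma\rfloor$. The node of each group that is closest to $z$ is a *hub*. Every node of $P_i$ is within distance $\gamma$ of a hub. For $e\in\{0,\dots,J-1\}$, let $H_{i,e}$ be the set of hubs on $P_i$ whose index is $e$ modulo $J$. By (1), distinct hubs $c,c'\in H_{i,e}$ satisfy
$$d_U(c,c')\ge|\chi(c)-\chi(c')|/\alpha>5L.\tag{3}$$

**Step 3: Create Clusters.** For each nonempty $H_{i,e}$, take an estimate $\varphi$ from $H_{i,e}$ in $U$. Put $R':=L+(4r-3)\gamma$. For $c\in H_{i,e}$, let $X_c$ be the set of nodes with $\varphi\le R'$ whose parent path ends in $c$. Output the cluster $\operatorname{cl}_t(X_c)$ with center $c$.

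**Step 4: Prepare the Next Stage.** For an *offset* $\theta\in\{0,\dots,J-1\}$ and $m=0,1,\dots$, put
$$Z_m:=\operatorname{cl}_t\big(\{v\in U:\psi(v)\le(\theta+mJ)\gamma\}\big).$$
Every component of $Z_{m+1}\setminus Z_m$ that is adjacent to all of $A_1,\dots,A_t,Z_m$ becomes a region of stage $t+1$ with these walls.

The new regions are valid. By Lemma 10, the sets $Z_m$ are nested, $(t+1)$-safe subsets of $U$. Each is connected and contains $\Sigma$, so it is adjacent to all old walls.

A *family* is specified by a stage $t$, the $t$ offsets used in the earlier stages, and a pair $(i,e)$. It consists of the clusters output for $(i,e)$ by all regions of stage $t$ that arise from these offsets. The number of families is at most
$$\sum_{t=0}^{r-2}J^t\cdot rJ\le 2rJ^{r-1}\le J^r.$$

### 5.2 Proof of Lemma 11

By Lemma 10, each cluster lies in its region and is $(t+1)$-safe, hence $(r-1)$-safe. Its radius is at most $R'+\gamma/2\le(1+\epsilon)L\le2L$. Clusters of the same family and region are disjoint by (3). Regions that arise from the same offsets are disjoint as well. This proves the first property.

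For the second, fix $Q$. We choose offsets so that the following invariant holds.

> At stage $t$, some region $U$ contains $Q$. For each wall $A_i$ of $U$, the set $Q^+:=N_U(Q,4t\gamma)$ contains a node with a neighbor in $A_i$.

It holds at stage $0$. Suppose it holds at stage $t$, and let $u\in Q$ minimize $\psi$ on $Q$. Write $q:=\psi(u)$.

**Case 1: $q<(4t+3)\gamma$.** The parent path of $u$ leads to the skeleton. Hence, by (2), some hub $c$ satisfies
$$d_U(c,Q)\le(4t+4)\gamma\le(4r-4)\gamma\le\epsilon L.$$
Let $c\in H_{i,e}$, and consider any $v\in N_U(c,L+(4r-4)\gamma)$. By (1), $\varphi(v)\le R'$. The parent path of $v$ therefore ends in a hub of $H_{i,e}$ within distance $4L$ of $c$. By (3), this hub is $c$. So the cluster of $c$ contains this entire ball, which includes $Q$ and a shortest path in $U$ from $c$ to $Q$. We are done.

**Case 2: $q\ge(4t+3)\gamma$.** Put $a:=(\lfloor q/\gamma\rfloor-4t-3)\gamma$. Then $a\ge 0$ and
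$$q-(4t+4)\gamma<a\le q-(4t+3)\gamma.$$
Choose $\theta$ and $m$ with $a=(\theta+mJ)\gamma$. By (1), every $v\in Q^+$ satisfies
$$q-(4t+1)\gamma\le\psi(v)\le q+L+(4t+1)\gamma.$$
By Lemma 10, every node of $Z_m$ has $\psi\le a+\alpha\gamma/2\le q-(4t+2)\gamma$. So $Q^+$ avoids $Z_m$. Since $J\gamma\ge10L$, it lies in $Z_{m+1}$. As $Q^+$ is connected, it lies in one component $U'$ of $Z_{m+1}\setminus Z_m$. In particular, $U'$ contains the short paths from $Q$ to the neighbors of all old walls.

Now follow parents from $u$, and let $y$ be the last node before the path first enters $Z_m$. All nodes up to $y$ have $a<\psi\le q$. They lie in $U'$ and form a path of length less than $4(t+1)\gamma$. The node $y$ has a neighbor in $Z_m$. Hence $U'$ is a region of stage $t+1$ that satisfies the invariant.

By (2), Case 2 cannot occur at stage $r-2$. Thus we eventually reach Case 1. ∎

Apply Lemma 11 with the empty shield system, $\epsilon=1$ and $L=2\rho$. A ball of radius $\rho$ has diameter at most $2\rho$, so we obtain the promised substitute for Lemma 8.

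**Corollary 12.** *Every $K_r$-minor-free graph has a $((50r+1)^r,8)$-cover at every radius.*

## 6 Construction of the Hierarchies

Suppose that $G$ has a $(k_0,\beta)$-cover at every radius, and fix one for each radius. Put
$$\mu:=1+\frac{10r(4\beta)^r}{\epsilon}.$$
We first handle any sequence of well-separated scales.

**Theorem 13.** *Let $0<L_0<\dots<L_h$ satisfy $L_{j+1}\ge\mu L_j$. There are at most $k_0^rJ^r$ hierarchies with radii $R_j=(1+\epsilon)L_j$ and the following property. For every $j$ and every connected $Q$ with $\operatorname{diam}(Q)\le L_j$, some hierarchy has a cluster $C\supseteq Q$ of level $j$ whose center satisfies $d_C(c,Q)\le\epsilon L_j$.*

Each hierarchy is indexed by a vector $\mathbf a=(a_0,\dots,a_{r-1})\in[k_0]^r$ and a number $b\in[J^r]$. The vector selects the shields, and $b$ selects a family from Lemma 11.

### 6.1 Stage 1: Create the Shields

For each level $i$ and generation $t$, put
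$$\rho_{i,t}:=4(4\beta)^{r-1-t}L_i,\qquad D_{i,t}:=\beta\rho_{i,t}.$$
Note that $D_{i,t+1}=\rho_{i,t}/4$ and $\rho_{i,r-1}=4L_i$.

Let $\mathcal F_{i,0}:=\mathcal P_{a_0}(\rho_{i,0})$. To define $\mathcal F_{i,t+1}$, consider the members $F'$ of $\mathcal P_{a_{t+1}}(\rho_{i,t+1})$ that lie in some $F\in\mathcal F_{i,t}$. We select among them as follows:

- We keep $F'$ if $d(F',V\setminus F)>\frac34\rho_{i,t}$.
- We discard $F'$ if $d(F',V\setminus F)\le\frac14\rho_{i,t}$.
- In between, either decision is allowed.

**Lemma 14.** *For every $\mathbf a$ and $j$, the families $\mathcal F_{i,t}$ with $i<j$ form a shield system with slack $\epsilon L_j/(10r)$.*

*Proof.* Property (S1) is inherited from the covers. For (S2) and (S3), we sum geometric series:
$$\sum_{l<i}D_{l,t}\le\frac{\beta\rho_{i,t}}{\mu-1}\le\frac{\rho_{i,t}}4,\qquad\qquad \sum_{i<j}D_{i,t}\le\frac{(4\beta)^rL_j}{\mu-1}=\frac{\epsilon L_j}{10r}.\qquad∎$$

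**Lemma 15.** *For every node $v$ and level $j$, there is an $\mathbf a$ such that $N_V(v,4L_j)$ lies in a member of $\mathcal F_{j,r-1}$.*

*Proof.* For each $t$, choose $a_t$ so that some $F_t\in\mathcal P_{a_t}(\rho_{j,t})$ contains $N_V(v,\rho_{j,t})$. The set $F_{t+1}$ contains $v$ and has diameter at most $\rho_{j,t}/4$. It therefore lies in $F_t$, at distance more than $\frac34\rho_{j,t}$ from $V\setminus F_t$. By induction, every $F_t$ is kept. ∎

### 6.2 Stage 2: Create the Clusters

For each level $j$, apply Lemma 11 with $L=L_j$ and the shield system of Lemma 14. Let $\mathcal K_j$ consist of those clusters of the $b$-th family that lie in a member of $\mathcal F_{j,r-1}$. If there is no $b$-th family, let $\mathcal K_j$ be empty.

The input to Lemma 11 depends on $\mathbf a$, but not on $b$ or on the clusters of lower levels. This is the purpose of the shields. If we rounded to the lower clusters themselves, each value of $b$ would face a different instance, and a set $Q$ could be missed in all of them.

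*Proof of Theorem 13.* Let $i<j$. A cluster of $\mathcal K_i$ lies in a shield $F\in\mathcal F_{i,r-1}$. Every cluster of $\mathcal K_j$ is $(r-1)$-safe, so it contains $F$ or is disjoint from $F$. Hence we have a hierarchy.

Now let $\operatorname{diam}(Q)\le L_j$ and $v\in Q$. First choose $\mathbf a$ by Lemma 15. Then choose $b$ and a cluster $C\supseteq Q$ by Lemma 11. Since $v\in C$ and $\operatorname{diam}(C)\le4L_j$, the cluster lies in $N_V(v,4L_j)$. It therefore belongs to $\mathcal K_j$. ∎

### 6.3 Stage 3: Cover All Scales

*Proof of Theorem 2, existence.* We use Theorem 13 with $\epsilon':=\epsilon/3$ and the covers of Lemma 8. Let $p:=\lceil\log_{1+\epsilon'}\mu\rceil$. For each $s\in\{0,\dots,p-1\}$, take the scales $L_j:=(1+\epsilon')^{s+jp}$, continuing until they exceed the total weight of $G$. This gives $p\,k_0^rJ^r=(r/\epsilon)^{O(r)}$ hierarchies.

Let $\Delta:=\operatorname{diam}(Q)\ge1$. One of the scales satisfies $\Delta\le L_j<(1+\epsilon')\Delta$. The corresponding radius is at most $(1+\epsilon')^2\Delta\le(1+\epsilon)\Delta$. The center is within $\epsilon'L_j\le\epsilon\Delta$ of $Q$. ∎

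*Proof of Corollary 3.* Apply Theorem 2 with $\epsilon/4$. Label the clusters of level $j$ with $2R_j$. Add the single nodes with label $0$, and add $V$ with a sufficiently large label.

For the first item, let $Q$ be a shortest path from $u$ to $v$, so that $\operatorname{diam}(Q)=d(u,v)$. Walking along $Q$ with a detour to the center adds at most $2d_C(c,Q)$. For the second item, let $Q$ be the ball, whose diameter is at most $2\rho$. ∎

## 7 From Hierarchies to Spanning Trees

The natural way to build a tree is bottom-up, as in Alon, Karp, Peleg and West [AKPW95]: contract the smaller clusters and take a shortest path tree in what remains. A short path, however, may meet very many smaller clusters and pay for each of them. We therefore refine the clusters into *cells* that a path can bypass. The refinement limits the loss to an absolute constant per level.

Use Theorem 13 with $\epsilon=1$, the covers of Lemma 8, and the scales
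$$\ell_j:=\nu^j2^{j^2},\qquad L_j:=100\,\ell_j,\qquad \nu:=\max\{\mu,1000r\}.$$
Choose $h$ with $\ell_h\ge\operatorname{diam}(V)$, and set $L_{-1}:=0$. Fix one of the hierarchies. Call a set *$i$-closed* if it contains every cluster of level at most $i$ that it meets.

### 7.1 Stage 1: Create Cells

Let $\Omega$ be a cluster of level $j$ with center $z$, and write $\ell:=\ell_j$. The maximal clusters of lower levels inside $\Omega$ are its *children*. They are disjoint and have diameter at most $4L_{j-1}<\ell$.

For $x\in\{0,\dots,200\}$, let $Z_x$ be the union of $N_\Omega(z,x\ell)$ and the children that meet it. This set is $(j-1)$-closed and has radius less than $(x+1)\ell$. In particular, $\operatorname{diam}(Z_x)\le5L_j$.

We fix one of the following *options* and use it in all clusters of all levels.

- **Option $\star$.** The only candidate in $\Omega$ is $Z_3$.
- **Option $(x,b)$.** In each component of $\Omega\setminus Z_x$, apply Lemma 11 with $L=4\ell$ and $\epsilon=1$. As the shield system, use a single level in which every generation consists of the children in that component. Its slack is $4L_{j-1}\le4\ell/(10r)$, as required. The candidates are the clusters of the $b$-th family that are joined to $Z_x$ by an edge of length at most $2L_j$.

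A candidate is a *cell* of level $j$ if its distance to $V\setminus\Omega$ exceeds $\ell$. Cells of level $j$ are pairwise disjoint, $(j-1)$-closed, and have radius $8\ell_j$. Every cell lies in a cluster of its own level. Hence two cells are nested or disjoint.

**Lemma 16.** *If $d(u,v)\le\ell_j$, then for some hierarchy and some option, a cell of level $j$ contains $u$ and $v$.*

*Proof.* By Theorem 13, some hierarchy has a cluster $\Omega\supseteq N_V(u,50\ell)$ of level $j$. Every candidate that contains $u$ has diameter at most $16\ell$ and is therefore a cell.

Let $Q$ be a shortest path from $u$ to $v$, and put $q:=d_\Omega(z,Q)\le200\ell$. If $q<2\ell$, then $Q\subseteq Z_3$ and option $\star$ works.

Otherwise, put $x:=\lfloor q/\ell\rfloor-2$. The set $Z_x$ avoids $Q$. Follow a shortest path in $\Omega$ from $Q$ to $z$, and stop at the last node $y$ before it first enters $Z_x$. This part of the path has length less than $3\ell$, and the next edge has length at most $2L_j$. Together with $Q$, it forms a connected subset of $\Omega\setminus Z_x$ of diameter at most $4\ell$. By Lemma 11, some family $b$ has a cluster containing this set. That cluster contains $y$, so it is a candidate. ∎

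### 7.2 Stage 2: Bypass the Cells

Fix a hierarchy and an option, and put $K:=1201$. For an $i$-closed set $U$, contract the maximal cells of level at most $i$ in $G[U]$. A contracted cell of level $l$ has *toll* $K^lL_l$, and all other nodes have toll $0$. The cost of a walk is its length plus the tolls of all nodes it visits, including its ends. Let $\operatorname{cost}^U_i(u,v)$ be the minimum cost of a walk between the images of $u$ and $v$.

**Lemma 17.** *For every $i\ge-1$, every $i$-closed set $U$ and all $u,v\in U$,*
$$\operatorname{cost}^U_i(u,v)\le K^{i+1}\big(d_U(u,v)+L_i\big).$$

*Proof.* For $i=-1$, nothing is contracted. Let $i\ge0$, and let $P$ be a shortest path from $u$ to $v$ in $U$, of length $\lambda$. Removing the cells of level $i$ from $U$ leaves an $(i-1)$-closed set $U'$.

Let $u_1$ be the first node of $P$ in a cell of level $i$, and let $\Omega_1\subseteq U$ be the cluster of level $i$ that contains it. Let $u_1'$ be the last node of $P$ in a cell of level $i$ inside $\Omega_1$. Continue after $u_1'$ to define $u_2,\Omega_2,u_2'$, and so on, up to $\Omega_m$. These clusters are distinct. Cells are far from the outside of their cluster, so $d(u_s',u_{s+1})>\ell_i$. Hence
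$$m\le\frac{\lambda}{\ell_i}+1\le\frac{100(\lambda+L_i)}{L_i}.$$

We replace the part of $P$ from $u_s$ to $u_s'$. If both nodes lie in the same cell, we visit only that cell. Otherwise the option is some $(x,b)$. We then go from the first cell to $Z_x$, through $Z_x$, and into the second cell. Outside the two cells, this detour has length at most $2L_i+5L_i+2L_i=9L_i$, and $Z_x\subseteq U'$.

The resulting walk visits at most $2m$ cells of level $i$. The rest consists of at most $2m+1$ paths in $U'$ and the edges that join them to the cells, of total length at most $\lambda+9mL_i$. Applying the induction hypothesis to each of these paths gives
$$\begin{aligned}
\operatorname{cost}^U_i(u,v)&\le 2mK^iL_i+K^i\big(\lambda+9mL_i+(2m+1)L_{i-1}\big)\\
&\le K^i(\lambda+L_i+12mL_i)\\
&\le K^{i+1}(\lambda+L_i).\qquad∎
\end{aligned}$$

### 7.3 Stage 3: Build the Trees

*Proof of Theorem 4.* We show by induction on $j$ that each cell $A$ of level $j$ has a spanning tree of diameter at most $K^jL_j$ that contains the trees of its subcells.

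Contract the maximal cells of lower levels in $A$, and take a tree of cheapest paths from the image of the center. Then expand each contracted cell into its own tree. By induction, crossing such a cell costs at most its toll. By Lemma 17, every node of $A$ is within tree distance
$$K^j(8\ell_j+L_{j-1})\le K^jL_j/2$$
of the center. This completes the induction. Finally, extend the resulting forest to a spanning tree of $G$. There are $k_0^rJ^r$ hierarchies and at most $1+201J^r$ options, so we obtain $r^{O(r)}$ trees.

Let $d:=d(u,v)\ge 1$, and let $j$ be minimal with $\ell_j\ge d$. By Lemma 16, one of the trees satisfies $d_T(u,v)\le100K^j\ell_j$. For $j=0$, this is at most $100d$. Otherwise $\ell_{j-1}<d$, which gives
$$j\le1+\sqrt{\log_2d}\qquad\text{and}\qquad \ell_j<\nu\,2^{2j-1}d.$$
Therefore $d_T(u,v)\le50\nu(4K)^j\,d$. As $\nu=r^{O(r)}$, the theorem follows. ∎

## 8 Efficient Computation

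We now prove the running times in Theorem 2. Fix $r$ and $\epsilon$, and use Corollary 12 in place of Lemma 8. There are $O(\log n)$ levels and constantly many choices of $s$, $\mathbf a$ and the offsets. It suffices to implement each step with $\tilde O(1)$ calls to Lemmas 6 and 7. Regions that arise from the same offsets are disjoint, so we process them simultaneously.

**Skeletons and hubs.** Each node remembers which walls of its region contain one of its neighbors. Aggregations select $z$ and one such node per wall. The paths $P_i$ are marked by sums over descendants in the parent forest of $\chi$. A node of $P_i$ recognizes itself as a hub by comparing its index with its parent's. The functions $\chi$, $\psi$ and $\varphi$ are estimates, and a sum over ancestors tells each node the root of its parent path.

**Closures.** In Step 4, label each node $v$ with the least $m\ge 0$ such that $\psi(v)\le(\theta+mJ)\gamma$. For $i=j-1,\dots,0$, every shield of $\mathcal F_{i,t}$ inside the region replaces all its labels by their minimum. This takes one aggregation per level. Afterwards, the nodes with label at most $m$ are exactly $Z_m$. One exchange of labels reveals which nodes have a neighbor in the new wall. Computing components and aggregating over them then gives the new regions.

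In Step 3, label the nodes of $X_c$ with the identifier of $c$ and all others with $\infty$. The same procedure computes all clusters at once, because they are disjoint.

**Shields.** The covers of Corollary 12 come from the same procedure without closures. Containment of one set in a member of another family is tested by aggregation.

It remains to implement the selection rule of Section 6.1. Write $\rho:=\rho_{i,t}$. In each $F\in\mathcal F_{i,t}$, mark the nodes that have an edge of length at most $\rho/4$ leaving $F$. Compute a $2$-estimate from the marked nodes in $F$, taking the value $\infty$ if there are none. Keep $F'\subseteq F$ if and only if the estimate exceeds $\rho/2$ on all of $F'$.

If $F'$ is kept, its distance in $F$ to the marked nodes exceeds $\rho/4$. Any path from $F'$ that leaves $F$ either passes a marked node first or leaves by an edge longer than $\rho/4$. So $d(F',V\setminus F)>\rho/4$. Conversely, if $d(F',V\setminus F)>3\rho/4$, then all marked nodes are more than $\rho/2$ away, and $F'$ is kept. The rule is therefore obeyed, which completes the proof of Theorem 2. ∎

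## 9 Outlook & Future Work

The main question left open here is whether a constant number of spanning trees can achieve constant stretch, or even stretch $1+\epsilon$, in all minor-free graphs. Theorem 2 provides the hierarchies that any such cover would imply. The remaining loss is the factor $K$ per level in Lemma 17. In doubling graphs, it is avoided by preserving a few paths exactly [CCLST25]. In a minor-free graph, a cluster can be crossed by unboundedly many relevant paths, so a further idea seems necessary.

We also do not know how the number of hierarchies must depend on $r$. Three weak hierarchies give constant stretch for every $r$ [LPTT26]. Our construction uses $r^{O(r)}$ strong ones.

## Appendix A: A Lower Bound for Cluster Aggregation

An instance of cluster aggregation [BCF+23] consists of a weighted graph, a partition into clusters of diameter at most $\Delta$, and a set $P$ of *portals*. A solution assigns each cluster to a portal, its *owner*. Let $f(v)$ be the owner of the cluster of $v$. Let $D(v)$ be the distance from $v$ to $f(v)$ using only nodes with that owner, or $\infty$ if there is no such path. The solution has *distortion* $\sigma$ if $D(v)\le d(v,P)+\sigma\Delta$ for all $v$.

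*Proof of Theorem 5.* The problem is invariant under scaling, so we allow weights below $1$ here. Fix $h\ge2$. Start with a path $p_0,\dots,p_h$ of unit-length edges. Its nodes are the portals, and each is a cluster by itself. Call its edges *open at depth $0$*.

For $k=0,\dots,h-1$ and each open edge $xy$ of depth $k$, add a path $x,x',y',y$ with two new nodes. The edge $x'y'$ has length $1$, and $\{x',y'\}$ is a new cluster. The edges $xx'$ and $y'y$ have length $1/h$ and are open at depth $k+1$.

Each step glues a $4$-cycle onto an edge of the outer face, so the graph is outerplanar. It has at most $h2^{h+1}$ nodes, and $\Delta=1$. Every node is within distance $1$ of a portal, and $d(p_i,p_j)=|i-j|$.

Consider a solution of finite distortion. If all portals have the same owner, then $D(p_0)\ge h/2$ or $D(p_h)\ge h/2$. Otherwise, some open edge of depth $0$ has ends with different owners.

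Let $xy$ be an open edge of depth $k<h$ with $f(x)\ne f(y)$. The nodes created on $xy$ and its descendants include no portal, and they are attached to the rest of the graph only at $x$ and $y$. Hence the owner of $\{x',y'\}$ is $f(x)$ or $f(y)$. By symmetry, assume that it is $f(x)$.

A path from $y'$ to its owner within that owner's nodes cannot use $y$. It must therefore use the edge $y'x'$ and later pass through $x$. So $D(y')\ge D(x)+1$. Thus $y'y$ is an open edge of depth $k+1$ whose ends have different owners, and
$$D(y')+D(y)\ge D(x)+D(y)+1.$$
After $h$ such steps, some node has $D\ge h/2$. In both cases, the distortion is at least $h/2-1=\Omega(\log n)$. ∎
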